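\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[unicode]{hyperref}
\hypersetup{colorlinks=true,linkcolor=black,citecolor=black,urlcolor=blue}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{qst}[thm]{Question}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand{\cube}[1]{{[#1]^\kappa}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\AD}{\mathsf{AD}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\lev}{lev}

\newenvironment{claimproof}[1]{%
	\renewcommand{\qedsymbol}{{\tiny Claim #1} \(\square\)}%
	\begin{proof}[Proof of Claim #1]%
	}{%
	\end{proof}%
}

\title{Strong partition cardinals are very strong}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

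\begin{abstract}
We show in $\mathsf{ZF}$ that an uncountable cardinal $\kappa$ satisfying $\kappa\longrightarrow(\kappa)^\kappa_2$ satisfies $\kappa\longrightarrow(\kappa)^\kappa_\lambda$ for every $\lambda<\kappa$. This settles the question whether the strong partition property implies the very strong partition property.
\end{abstract}

\maketitle

\section{Introduction}

Let $\kappa$ be an uncountable cardinal. The relation $\kappa\longrightarrow(\kappa)^\varepsilon_\lambda$ asserts that whenever the subsets of $\kappa$ of order type $\varepsilon$ are colored with $\lambda$ colors, some subset of $\kappa$ of size $\kappa$ is homogeneous. If this holds for two colors, must it hold for every number of colors below $\kappa$?

The cardinal $\kappa$ has the \emph{strong partition property} if $\kappa\longrightarrow(\kappa)^\kappa_2$, and the \emph{very strong partition property} if $\kappa\longrightarrow(\kappa)^\kappa_\lambda$ for all $\lambda<\kappa$. Both contradict the \emph{Axiom of Choice}, and both are central to the combinatorics of the \emph{Axiom of Determinacy} $\AD$. Martin proved from $\AD$ that $\omega_1$ has the strong partition property (see~\cite{kleinberg1977,jackson2010}). Kechris, Kleinberg, Moschovakis and Woodin~\cite{kkmw1981} obtained from determinacy such cardinals cofinally in $\Theta$, and Kechris and Woodin~\cite{kechriswoodin1983} showed that in $L(\mathbb R)$ this conclusion is equivalent to $\AD$.

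For exponents $\varepsilon<\kappa$, the number of colors can be raised by a classical argument. One colors a set of order type $\varepsilon+\varepsilon$ by comparing the colors of its two halves, and finds that $\kappa\longrightarrow(\kappa)^{\varepsilon+\varepsilon}_2$ implies $\kappa\longrightarrow(\kappa)^\varepsilon_\lambda$ for all $\lambda<\kappa$ (see~\cite{kleinberg1977,cjt2024}). For the exponent $\kappa$ there is no room to put one set after another. The other natural approach is to choose, for each color, a closed unbounded set which excludes that color, and then to intersect these sets. This needs $\lambda$ choices, and the \emph{Axiom of Dependent Choice} $\DC$ provides them only for countable $\lambda$. The following question has therefore remained open; see the discussion of the two properties by Chan, Jackson and Trang~\cite{cjt2024}.

\begin{qst}\label{qst:main}
	\phantom{a}
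	\begin{enumerate}[label=(\arabic*), font=\upshape]
		\item Does the strong partition property imply the very strong partition property in $\ZF$?
		\item Does it do so at least in $\ZF+\DC$?
	\end{enumerate}
\end{qst}

The closest earlier results that we know of concern ordinal-valued functions on homogeneous sets. Henle~\cite{henle1979} studied consequences of $\kappa\longrightarrow(\kappa)^\kappa_2$, and Chan, Jackson and Trang~\cite{cjt2024} proved monotonicity and continuity theorems for such functions. In the presence of determinacy, the very strong partition property has been verified for particular cardinals by means of coding and boundedness arguments~\cite{kkmw1981,jackson2010}.

In this paper we answer both parts of Question~\ref{qst:main} positively. Neither determinacy nor any form of choice is used.

\begin{thm}[$\ZF$]\label{thm:main}
	Let $\kappa$ be an uncountable cardinal. If $\kappa\longrightarrow(\kappa)^\kappa_2$, then $\kappa\longrightarrow(\kappa)^\kappa_\lambda$ for every $\lambda<\kappa$.
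\end{thm}

It follows that the strong partition measure on $\kappa$ is always $\kappa$-complete, and that the colors may even be subsets of $\lambda$.

Our starting point is the \emph{hiding} method, with which He, Luo and Zhang~\cite{heluozhang2025} proved in $\ZF$ that $\omega\longrightarrow(\omega)^\omega_2$ excludes infinite maximal almost disjoint families. Their method, which develops constructions of Mathias~\cite{mathias1975} and of Schrittesser and T\"ornquist~\cite{schrittessertornquist2019}, removed a uniformization hypothesis. A set is read as a sequence of consecutive pairs, so that any subsequence of the encoded object is again encoded. Witnesses can then be quantified instead of chosen, and mixing two hidden sequences produces a coloring with no homogeneous set. Question~\ref{qst:main} is also a problem of missing uniformization. A counterexample yields a rank, with values in $\lambda$, which can always be raised by shrinking a set, but in no uniform way. We let the pairs encode \emph{gaps} to be cut out of a set. Hiding then shows that the rank stays bounded as long as sufficiently long intervals of the set survive (Claims~\ref{claim:hide} and~\ref{claim:isolated}).

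The second step has no counterpart on $\omega$. We measure the intervals which begin at almost every $\delta<\kappa$, and record the set $J$ of bounds on the rank which they enforce. Since an arbitrary interval can be planted at almost every $\delta$, the set $J$ can be manipulated inside any homogeneous set. We show first that $J$ must be unbounded in $\lambda$. If $\lambda=\omega$, deleting the least element of $J$ gives the required oscillation, by the parity argument familiar from~\cite{mathias1975}. If $\lambda>\omega$, we obtain it by planting independently at the points of cofinality $\omega$ and of cofinality $\lambda$. Along the way we reuse the classical comparison argument mentioned above (Claim~\ref{claim:germ}), and the comparison of even and odd parts used by Henle, Mathias and Woodin~\cite{hmw1985} (Claim~\ref{claim:ultrafilter}).

\section{Proof of the main theorem}

We work in $\ZF$, and $\kappa$ is an uncountable cardinal with $\kappa\longrightarrow(\kappa)^\kappa_2$. Then $\kappa$ is regular. Otherwise we could cut $\kappa$ into fewer than $\kappa$ bounded intervals, and color a set according to whether its first two elements lie in the same interval.

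For $X\subseteq\kappa$, let $\cube{X}$ be the set of unbounded subsets of $\kappa$ contained in $X$. For $x\in\cube{\kappa}$, let $x(\alpha)$ be the $\alpha$-th element of $x$, and let $\Lim(x)$ be the club of nonzero $\delta<\kappa$ with $\sup(x\cap\delta)=\delta$. For $\xi<\kappa$, define $x^{[\xi]}\in\kappa^\kappa$ by
\[
x^{[\xi]}(\delta)=(x\setminus\delta)(\xi).
\]
We write $x\subseteq^*y$ if $x\setminus y$ is bounded in $\kappa$, and use the same notation for subsets of $\lambda$. Images and preimages are written $f''X$ and $f^{-1}[Y]$. The product $2\alpha$ is the ordinal product $2\cdot\alpha$. ``For club many $\delta$'' means ``for all $\delta$ in some club''.

\begin{defn}
	A set $H\in\cube{\kappa}$ is \emph{homogeneous} for a function if the function is constant on $\cube{H}$. It is homogeneous for a set $P$ if $\cube{H}\subseteq P$ or $\cube{H}\cap P=\emptyset$. We call $P$ \emph{dense below} $H$ if $\cube{H'}\cap P\neq\emptyset$ for every $H'\in\cube{H}$.
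\end{defn}

By composing with the enumeration of $H$, homogeneous sets can be found inside any $H\in\cube{\kappa}$. In particular, if $P$ is dense below $H$, then $\cube{K}\subseteq P$ for some $K\in\cube{H}$.

\begin{defn}
	Let $s_\delta$ be a nonempty bounded subset of $\kappa\setminus\delta$ for each $\delta<\kappa$. Let $D$ be the club of all $\delta$ such that $s_\gamma\subseteq\delta$ for every $\gamma<\delta$. We say that $z=\bigcup_{\delta\in D}s_\delta$ is obtained by \emph{planting} the sets $s_\delta$.
\end{defn}

In this situation $z\in\cube{\kappa}$, and $s_\delta$ is an initial segment of $z\setminus\delta$ for every $\delta\in D$. For example, given $x\in\cube{\kappa}$ and $e\in\kappa^\kappa$, planting the sets $\{\min(x\setminus(\delta\cup e(\delta)))\}$ shows that
\begin{equation}\label{eq:gaps}
\text{some } z\in\cube{x} \text{ satisfies } z\cap[\delta,e(\delta))=\emptyset \text{ for club many } \delta.
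\end{equation}

For an infinite regular $\theta<\kappa$, let $\mu_\theta$ be the filter generated by the sets $\{\delta\in C:\cf\delta=\theta\}$, where $C$ is a club. We recall Kleinberg's proof~\cite{kleinberg1970} that $\mu_\theta$ is an ultrafilter. Given $A\subseteq\kappa$, let $H$ be homogeneous for $\{z:\sup_{\alpha<\theta}z(\alpha)\in A\}$. Each $\delta\in\Lim(H)$ of cofinality $\theta$ equals $\sup_{\alpha<\theta}z(\alpha)$ for some $z\in\cube{H}$. So either all such $\delta$ belong to $A$, or none does.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose the theorem fails. Let $\lambda<\kappa$ be least such that some $f:\cube{\kappa}\to\lambda$ has no homogeneous set. Finitely many colors can be eliminated one at a time, so $\lambda$ is an infinite cardinal. Define
\[
\rho(x)=\sup_{\beta<\kappa}\ \min f''\cube{x\setminus\beta}.
\]
The minimum is a nondecreasing function of $\beta$ with values in $\lambda$. As $\kappa$ is regular, it is eventually constant, so $\rho(x)<\lambda$. The function $\rho$ has the following properties.
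\begin{enumerate}[label=(R\arabic*)]
	\item If $y\subseteq^*x$, then $\rho(x)\leq\rho(y)$.
	\item For all $x\in\cube{\kappa}$ and $i<\lambda$, there is $y\in\cube{x}$ with $\rho(y)>i$.
\end{enumerate}
The first is clear. For the second, the minimality of $\lambda$ gives $y\in\cube{x}$ homogeneous for $\min(f,i+1)$. Since $y$ is not homogeneous for $f$, the constant value is $i+1$.

Moreover, $\lambda$ is regular. Otherwise, cut $\lambda$ into fewer than $\lambda$ bounded intervals and color $x$ by the interval containing $\rho(x)$. A homogeneous set would contradict (R2).

\begin{claim}\label{claim:germ}
	Let $M:\kappa^\kappa\to\lambda$ satisfy $M(e)\leq M(e')$ whenever $e(\delta)\leq e'(\delta)$ for club many $\delta$. Then the range of $M$ is bounded in $\lambda$.
\end{claim}

\begin{claimproof}{\ref{claim:germ}}
	Functions which agree on a club have the same value under $M$. Suppose that the range is unbounded, and let
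	\[
	Q=\{w\in\cube{\kappa}:M(w^{[0]})<M(w^{[1]})\}.
	\]
	Given $H\in\cube{\kappa}$, take $e$ with $M(e)>M(H^{[0]})$. Plant the sets $\{H^{[0]}(\delta),b(\delta)\}$, where $b(\delta)$ is the least element of $H$ above $H^{[0]}(\delta)$ and $e(\delta)$. The resulting $w\in\cube{H}$ has $w^{[0]}=H^{[0]}$ and $w^{[1]}\geq e$ on a club, so $w\in Q$. Hence $Q$ is dense below $\kappa$, and we can fix $K$ with $\cube{K}\subseteq Q$.

	For $\xi<\eta\leq\lambda$, planting the sets $\{K^{[\xi]}(\delta),K^{[\eta]}(\delta)\}$ gives a member of $Q$. Therefore $M(K^{[\xi]})<M(K^{[\eta]})$. This gives a strictly increasing map from $\lambda+1$ into $\lambda$, which is impossible.
\end{claimproof}

The next claim is the hiding argument.

\begin{claim}\label{claim:hide}
	For every $x\in\cube{\kappa}$ there are $i<\lambda$ and $c\in\kappa^\kappa$ such that $\rho(y)\leq i$ whenever $y\in\cube{\kappa}$ includes $x\cap[\delta,c(\delta))$ for club many $\delta$.
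\end{claim}

\begin{claimproof}{\ref{claim:hide}}
	The \emph{$\alpha$-th pair} of $z\in\cube{x}$ is $\{z(2\alpha),z(2\alpha+1)\}$. Define
	\[
	\widetilde z=x\setminus\bigcup_{\alpha<\kappa}\bigl(z(2\alpha),z(2\alpha+1)\bigr),
	\qquad g(z)=\rho(\widetilde z),
	\]
	where the intervals are open, so that $z\subseteq\widetilde z$. Write $z'\preceq z$ if $z'$ is the union of $\kappa$ many pairs of $z$. These are then exactly the pairs of $z'$. Thus $z'\preceq z$ implies $\widetilde z\subseteq\widetilde{z'}$, and so $g(z')\leq g(z)$.

	For $H\in\cube{x}$, let $m(H)=\min g''\cube{H}$. By the preceding remark, if $u\in\cube{H}$ and $g(u)=m(H)$, then $g(u')=m(H)$ for \emph{every} $u'\preceq u$.

	Let $z^{\mathrm{ev}}$ and $z^{\mathrm{od}}$ be the unions of the pairs of $z$ with even and with odd index, respectively. Let $H\in\cube{x}$ be homogeneous for
	\[
	Q=\{z\in\cube{x}:g(z^{\mathrm{ev}})<g(z^{\mathrm{od}})\},
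	\]
	and put $i=m(H)$. Suppose that $m(H')>i$ for some $H'\in\cube{H}$. Take $u\in\cube{H}$ with $g(u)=i$, and $v\in\cube{H'}$ with $g(v)=m(H')$. We build $z\in\cube{H}$ by recursion. At even stages take the first pair of $u$ above everything taken so far, and at odd stages do the same with $v$. Then $z^{\mathrm{ev}}\preceq u$ and $z^{\mathrm{od}}\preceq v$, so $z\in Q$. Exchanging $u$ and $v$ gives a member of $\cube{H}\setminus Q$, contrary to homogeneity.

	Hence $\{z:g(z)=i\}$ is dense below $H$. Fix $K\in\cube{H}$ such that $g$ has constant value $i$ on $\cube{K}$, and let $c(\delta)=K^{[1]}(\delta)+1$.

	Now suppose that $y$ includes $x\cap[\delta,c(\delta))$ for all $\delta$ in a club $D$. Shrinking $D$, we may assume that its enumeration $\delta_\alpha=D(\alpha)$ satisfies $c(\delta_\alpha)\leq\delta_{\alpha+1}$. Define $z\in\cube{K}$ by
	\[
	z(2\alpha)=K^{[1]}(\delta_\alpha),\qquad z(2\alpha+1)=K^{[0]}(\delta_{\alpha+1}).
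	\]
	Let $\xi\in\widetilde z\setminus\delta_0$. Since $D$ is closed, $\delta_\alpha\leq\xi<\delta_{\alpha+1}$ for some $\alpha$. As $\delta_{\alpha+1}\leq z(2\alpha+1)$ and $\xi\in\widetilde z$, we get $\xi\leq z(2\alpha)<c(\delta_\alpha)$, and so $\xi\in y$. Thus $\widetilde z\subseteq^*y$, and (R1) gives $\rho(y)\leq g(z)=i$.
\end{claimproof}

We now replace ``club many'' by ``unboundedly many''.

\begin{claim}\label{claim:isolated}
	For every $x\in\cube{\kappa}$ there are $i<\lambda$ and $h\in\kappa^\kappa$ such that $\rho(y)\leq i$ whenever $y\in\cube{\kappa}$ includes $x\cap[\xi,h(\xi))$ for unboundedly many $\xi$.
\end{claim}

\begin{claimproof}{\ref{claim:isolated}}
	For $e,c\in\kappa^\kappa$ and $i<\lambda$, let $B(e,c,i)$ be the statement that $\rho(y)\leq i$ whenever $y\in\cube{\kappa}$ includes $x\cap[e(\delta),c(\delta))$ for club many $\delta$.

	For every $e$ there are $c$ and $i$ with $B(e,c,i)$. Indeed, take $z\in\cube{x}$ as in~\eqref{eq:gaps} and apply Claim~\ref{claim:hide} to $z$. The resulting $c$ and $i$ work, because $z\cap[\delta,c(\delta))\subseteq x\cap[e(\delta),c(\delta))$ for club many $\delta$.

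	Let $M(e)$ be the least $i$ such that $B(e,c,i)$ holds for some $c$. If $e\leq e'$ on a club, then $B(e',c,i)$ implies $B(e,c,i)$, so $M(e)\leq M(e')$. By Claim~\ref{claim:germ}, some $i<\lambda$ bounds $M$. Put
	\[
	R=\{w\in\cube{\kappa}:B(w^{[0]},w^{[1]},i)\}.
	\]
	Given $H\in\cube{\kappa}$, take $c$ with $B(H^{[0]},c,i)$. As in Claim~\ref{claim:germ}, planting gives $w\in\cube{H}$ with $w^{[0]}=H^{[0]}$ and $w^{[1]}\geq c$ on a club, and then $w\in R$. So $R$ is dense below $\kappa$. Fix $K$ with $\cube{K}\subseteq R$, and let $h=K^{[1]}$.

	Suppose that $y$ includes $x\cap[\xi,h(\xi))$ for all $\xi$ in an unbounded set $A$. Let $a(\delta)=\min(A\setminus\delta)$, and obtain $w\in\cube{K}$ by planting the sets $\{K^{[0]}(a(\delta)),K^{[1]}(a(\delta))\}$. For club many $\delta$, the interval $[w^{[0]}(\delta),w^{[1]}(\delta))$ is contained in $[a(\delta),h(a(\delta)))$. Since $w\in R$, we conclude that $\rho(y)\leq i$.
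\end{claimproof}

Let $\sigma(x)$ be the least $i$ for which there is an $h$ as in Claim~\ref{claim:isolated}. From now on we use $\sigma$ in place of $\rho$.

\begin{claim}\label{claim:sigma}
	The function $\sigma:\cube{\kappa}\to\lambda$ satisfies \textup{(R1)} and \textup{(R2)}. Moreover, for every $x\in\cube{\kappa}$ there is $h\in\kappa^\kappa$ such that $\sigma(y)\leq\sigma(x)$ whenever $y\in\cube{\kappa}$ includes $x\cap[\xi,h(\xi))$ for unboundedly many $\xi$.
\end{claim}

\begin{claimproof}{\ref{claim:sigma}}
	If $y\subseteq^*x$, then any $i$ and $h$ which work for $y$ in Claim~\ref{claim:isolated} also work for $x$. This gives (R1). Since $\rho\leq\sigma$, we also have (R2).

	Let $h$ witness the value $\sigma(x)$, and suppose that $y$ includes $x\cap[\xi,h(\xi))$ for all $\xi$ in an unbounded set $A$. Put $h'(\xi)=h(\min(A\setminus\xi))$. If $y'$ includes $y\cap[\xi,h'(\xi))$ for unboundedly many $\xi$, then it includes $x\cap[a,h(a))$ for unboundedly many $a\in A$. Hence $\rho(y')\leq\sigma(x)$. So $h'$ shows that $\sigma(y)\leq\sigma(x)$.
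\end{claimproof}

Let $\theta\in\{\omega,\lambda\}$. A \emph{window} is a sequence $V=\langle V_\delta:\delta<\kappa\rangle$ in which $V_\delta$ is a bounded subset of $\kappa\setminus\delta$. Its \emph{level} is
\[
\lev_\theta(V)=\sup\{\sigma(y):y\in\cube{\kappa}\text{ and }V_\delta\subseteq y\text{ for }\mu_\theta\text{-almost all }\delta\}\leq\lambda.
\]
If $U_\delta\subseteq V_\delta$ almost everywhere, then $\lev_\theta(V)\leq\lev_\theta(U)$. We say that $V$ is \emph{$\theta$-initial in $x$} if $V_\delta$ is an initial segment of $x\setminus\delta$ for $\mu_\theta$-almost all $\delta$. Define
\[
J_\theta(x)=\{\lev_\theta(V):V\text{ is }\theta\text{-initial in }x\}\cap\lambda.
\]
As usual, $J_\theta(x)\setminus i$ consists of the elements of $J_\theta(x)$ which are at least $i$.

\begin{claim}\label{claim:levels}
	Let $x\in\cube{\kappa}$.
	\begin{enumerate}[label=(\arabic*), font=\upshape]
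		\item We have $\min J_\theta(x)=\sigma(x)$. This level is attained by a window $V$ such that every $V_\delta$ is a nonempty initial segment of $x\setminus\delta$.
		\item If a window of level $i<\lambda$ is $\theta$-initial in both $x$ and $z$, then $J_\theta(x)\setminus i=J_\theta(z)\setminus i$.
		\item If $i\in J_\theta(x)$, then there is $z\in\cube{x}$ with $\sigma(z)=i$ and $J_\theta(z)=J_\theta(x)\setminus i$.
	\end{enumerate}
\end{claim}

\begin{claimproof}{\ref{claim:levels}}
	(1) Taking $y=x$ in the definition of the level shows that every window which is $\theta$-initial in $x$ has level at least $\sigma(x)$. Let $h$ be as in Claim~\ref{claim:sigma}, enlarged so that each $V_\delta=x\cap[\delta,h(\delta))$ is nonempty. Sets in $\mu_\theta$ are unbounded, so $\lev_\theta(V)\leq\sigma(x)$.

	(2) Let $V$ be the given window. It shows that $i$ belongs to both sets. Suppose that $U$ is $\theta$-initial in $x$ and has level greater than $i$. Since $\mu_\theta$ is an ultrafilter, either $V_\delta\subseteq U_\delta$ almost everywhere, or $U_\delta$ is an initial segment of $V_\delta$ almost everywhere. The first alternative would give $\lev_\theta(U)\leq i$. So the second holds, and $U$ is $\theta$-initial in $z$. The other inclusion is symmetric.

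	(3) Let $V$ be $\theta$-initial in $x$ with level $i$. Changing $V$ on a null set, we may assume that every $V_\delta$ is an initial segment of $x\setminus\delta$. As $i<\lambda$, (R2) implies that almost every $V_\delta$ is nonempty. For $w\in\cube{\kappa}$, let
	\[
	y_w=\bigcup\{V_\delta:\delta\in\Lim(w)\text{ and }\cf\delta=\theta\}.
	\]
	Then $y_w\in\cube{x}$ and $\sigma(y_w)\leq i$. By the minimality of $\lambda$, the function $w\mapsto\sigma(y_w)$ has a homogeneous set $H$, with some value $j\leq i$.

	Suppose that $y$ includes $V_\delta$ for all $\delta$ of cofinality $\theta$ in a club $C$. Take $w\in\cube{H}$ with a point of $C$ between any two of its elements. Then $\Lim(w)\subseteq C$, so $y_w\subseteq y$ and $\sigma(y)\leq j$. This proves $j=i$.

	Put $z=y_H$. Then $\sigma(z)=i$. Since $z\subseteq x$ and $V_\delta\subseteq z$ almost everywhere, $V$ is $\theta$-initial in $z$. By (1) and (2), $J_\theta(z)=J_\theta(x)\setminus i$.
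\end{claimproof}

\begin{claim}\label{claim:unbounded}
	Every $X\in\cube{\kappa}$ has a subset $H\in\cube{X}$ such that $J_\theta(z)$ is unbounded in $\lambda$ for all $z\in\cube{H}$.
\end{claim}

\begin{claimproof}{\ref{claim:unbounded}}
	Otherwise, the partition property gives $H\in\cube{X}$ such that
	\[
	s(z)=\sup J_\theta(z)<\lambda\qquad\text{for all }z\in\cube{H}.
	\]
	Let $P$ be the set of $z\in\cube{H}$ such that $s(z)\leq s(z')$ for all $z'\in\cube{z}$. For any $H'\in\cube{H}$, a member of $\cube{H'}$ with the least value of $s$ belongs to $P$. So $P$ is dense below $H$, and after shrinking $H$ we may assume that $\cube{H}\subseteq P$.

	For $e\in\kappa^\kappa$, use~\eqref{eq:gaps} to define
	\[
	M(e)=\min\{s(z):z\in\cube{H}\text{ and }z\cap[\delta,e(\delta))=\emptyset\text{ for club many }\delta\}.
	\]
	Claim~\ref{claim:germ} applies to $M$, so some $i<\lambda$ bounds $M$.

	Take $y\in\cube{H}$ with $\sigma(y)>i$, and a window $V$ of level $\sigma(y)$ which is $\theta$-initial in $y$. Take $e\in\kappa^\kappa$ with $V_\delta\subseteq e(\delta)$ for all $\delta$, and let $z'$ attain the minimum $M(e)$. Put $z=y\cup z'\in\cube{H}$. Since $z'$ misses $[\delta,e(\delta))$ for club many $\delta$, the window $V$ is also $\theta$-initial in $z$. Therefore
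	\[
	s(z)\geq\lev_\theta(V)=\sigma(y)>i\geq s(z').
	\]
	As $z'\subseteq z$, this contradicts $z\in P$.
\end{claimproof}

Applying Claim~\ref{claim:unbounded} for $\theta=\omega$ and then for $\theta=\lambda$, fix $X\in\cube{\kappa}$ such that $J_\omega(z)$ and $J_\lambda(z)$ are unbounded in $\lambda$ for all $z\in\cube{X}$.

\begin{claim}\label{claim:ultrafilter}
	There are $H_0\in\cube{X}$ and an ultrafilter $\mathcal W$ on $\lambda$, containing no bounded set, with the following property. For all $A\in\mathcal W$ and $H\in\cube{H_0}$, there is $y\in\cube{H}$ such that $J_\omega(y)\cup J_\lambda(y)\subseteq A$.
\end{claim}

\begin{claimproof}{\ref{claim:ultrafilter}}
	Let $z_0=\{z(2\alpha):\alpha<\kappa\}$ and $z_1=\{z(2\alpha+1):\alpha<\kappa\}$. Color $z$ according to whether $\sigma(z_0)$ is smaller than, equal to, or greater than $\sigma(z_1)$, and let $H_0\in\cube{X}$ be homogeneous. For $\xi\leq\lambda$, put
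	\[
	Y_\xi=\{H_0((\lambda+1)\cdot\alpha+\xi):\alpha<\kappa\}.
	\]
	If $\xi<\eta$ and $z=Y_\xi\cup Y_\eta$, then $z_0=Y_\xi$ and $z_1=Y_\eta$. There is no strictly monotone map from $\lambda+1$ into $\lambda$, so the homogeneous color is ``equal''. Given $H,H'\in\cube{H_0}$, choosing elements alternately from $H$ and $H'$ now shows that
	\begin{equation}\label{eq:meet}
	\sigma''\cube{H}\cap\sigma''\cube{H'}\neq\emptyset.
	\end{equation}

	Let $\mathcal W$ consist of all $A\subseteq\lambda$ such that $\sigma''\cube{H}\subseteq A$ for some $H\in\cube{H_0}$. For any $A\subseteq\lambda$ and $H\in\cube{H_0}$, the partition property gives $y\in\cube{H}$ such that $\sigma''\cube{y}$ is contained in $A$ or in $\lambda\setminus A$. If $A\in\mathcal W$, then~\eqref{eq:meet} excludes the second possibility. It follows that $\mathcal W$ is an ultrafilter, and by (R2) it contains no bounded set. Finally, $J_\omega(y)\cup J_\lambda(y)\subseteq\sigma''\cube{y}$ by Claim~\ref{claim:levels}(3).
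\end{claimproof}

\medskip
\noindent\textbf{Case 1: $\lambda=\omega$.}

Here $J_\omega(z)$ is an infinite subset of $\omega$ for each $z\in\cube{H_0}$. Define
\[
P=\bigl\{z\in\cube{H_0}:\{n\in\omega:|J_\omega(z)\cap n|\text{ is even}\}\in\mathcal W\bigr\}.
\]
Let $H\in\cube{H_0}$, and let $i$ be the second element of $J_\omega(H)$. By Claim~\ref{claim:levels}(3), there is $z\in\cube{H}$ such that $J_\omega(z)$ is $J_\omega(H)$ with its least element removed. For all large $n$, the numbers $|J_\omega(z)\cap n|$ and $|J_\omega(H)\cap n|$ have different parities. So exactly one of $z$ and $H$ belongs to $P$. Thus no subset of $H_0$ is homogeneous for $P$, a contradiction.

\medskip
\noindent\textbf{Case 2: $\lambda>\omega$.}

Now $\mu_\omega$ and $\mu_\lambda$ concentrate on disjoint sets, so we can control $J_\omega$ and $J_\lambda$ independently. Call a binary relation on the unbounded subsets of $\lambda$ \emph{invariant} if it is unaffected by changing its arguments on bounded sets.

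\begin{claim}\label{claim:independent}
	Let $E$ be an invariant relation and $H\in\cube{H_0}$. There is $K\in\cube{H}$ such that $E(J_\omega(y),J_\lambda(y'))$ has the same truth value for all $y,y'\in\cube{K}$.
\end{claim}

\begin{claimproof}{\ref{claim:independent}}
	Let $K\in\cube{H}$ be homogeneous for $\{z:E(J_\omega(z),J_\lambda(z))\}$, and let $y,y'\in\cube{K}$. Take $V$ as in Claim~\ref{claim:levels}(1) for $y$ and $\theta=\omega$, and take $V'$ in the same way for $y'$ and $\theta=\lambda$. Obtain $z\in\cube{K}$ by planting $V_\delta$ when $\cf\delta=\omega$, and $V'_\delta$ otherwise.

	Then $V$ is $\omega$-initial in $z$, and $V'$ is $\lambda$-initial in $z$. By Claim~\ref{claim:levels}(2), the sets $J_\omega(z)$ and $J_\lambda(z)$ differ only boundedly from $J_\omega(y)$ and $J_\lambda(y')$, respectively. So $E(J_\omega(y),J_\lambda(y'))$ is equivalent to $E(J_\omega(z),J_\lambda(z))$, whose truth value is fixed.
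\end{claimproof}

For an unbounded $J\subseteq\lambda$, let $n_J(\alpha)=\min(J\setminus\alpha)$. The relation
\[
\{\alpha<\lambda:n_J(\alpha)\leq n_{J'}(\alpha)\}\in\mathcal W
\]
between $J$ and $J'$ is invariant. By Claim~\ref{claim:independent}, there are $H_1\in\cube{H_0}$ and an enumeration $\theta,\theta'$ of $\{\omega,\lambda\}$ such that
\begin{equation}\label{eq:next}
\{\alpha<\lambda:n_{J_\theta(y)}(\alpha)\leq n_{J_{\theta'}(y')}(\alpha)\}\in\mathcal W\qquad\text{for all }y,y'\in\cube{H_1}.
\end{equation}
Let $p=n_{J_{\theta'}(H_1)}$. This function is nondecreasing and unbounded, and it is constant on each interval $[\alpha,p(\alpha)]$. If $y\in\cube{H_1}$, then by~\eqref{eq:next} the set $J_\theta(y)$ meets $[\alpha,p(\alpha)]$ for $\mathcal W$-almost all $\alpha$. Hence
\begin{equation}\label{eq:large}
p^{-1}[\,p''J_\theta(y)\,]\in\mathcal W\qquad\text{for all }y\in\cube{H_1}.
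\end{equation}

The relation $p''J'\subseteq^*p''J$ is also invariant. So Claim~\ref{claim:independent} gives $H_2\in\cube{H_1}$ such that the statement
\begin{equation}\label{eq:inclusion}
p''J_{\theta'}(y')\subseteq^*p''J_\theta(y)
\end{equation}
has the same truth value for all $y,y'\in\cube{H_2}$. We show that it takes both values.
\begin{itemize}
	\item Let $y=H_2$. By~\eqref{eq:large} and Claim~\ref{claim:ultrafilter}, there is $y'\in\cube{H_2}$ with $J_{\theta'}(y')\subseteq p^{-1}[\,p''J_\theta(y)\,]$. Then~\eqref{eq:inclusion} holds.
	\item Let $y'=H_2$, and split $p''J_{\theta'}(y')$ into two unbounded sets. Their preimages under $p$ are disjoint, so one of the two sets, say $T$, satisfies $p^{-1}[T]\notin\mathcal W$. By Claim~\ref{claim:ultrafilter}, there is $y\in\cube{H_2}$ with $J_\theta(y)\cap p^{-1}[T]=\emptyset$. Then $T$ is disjoint from $p''J_\theta(y)$, so~\eqref{eq:inclusion} fails.
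\end{itemize}
This contradicts the choice of $H_2$.

Both cases are impossible, and the theorem follows.
\end{proof}

We finish with three consequences, still assuming $\kappa\longrightarrow(\kappa)^\kappa_2$. For $z\in\cube{\kappa}$, let
\[
z^\sharp=\Bigl\{\sup_{n<\omega}z(\omega\cdot\alpha+n):\alpha<\kappa\Bigr\}.
\]
The sets of this form are said to be of the \emph{correct type}. The \emph{strong partition measure} consists of all $A\subseteq\cube{\kappa}$ which contain every subset of the correct type of some club (see~\cite{jackson2010,cjt2024}). The first corollary is the form of Theorem~\ref{thm:main} with closed unbounded homogeneous sets.

\begin{cor}[$\ZF$]\label{cor:measure}
	The strong partition measure on $\kappa$ is a $\kappa$-complete ultrafilter.
\end{cor}

\begin{proof}
	It is a proper filter, since $C^\sharp\subseteq C$ for every club $C$. So it suffices to show that every $f:\cube{\kappa}\to\lambda$ with $\lambda<\kappa$ is constant on a set in the filter. By Theorem~\ref{thm:main}, let $H$ be homogeneous for $z\mapsto f(z^\sharp)$. Suppose that $x=z^\sharp\subseteq\Lim(H)$. Replace each $z(\omega\cdot\alpha+n)$ by the least element of $H$ which is above it and above the elements already chosen. This element is below $x(\alpha)$, because $x(\alpha)\in\Lim(H)$. We obtain $w\in\cube{H}$ with $w^\sharp=x$. So $f$ is constant on the subsets of $\Lim(H)$ of the correct type.
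\end{proof}

The colors need not be well-ordered.

\begin{cor}[$\ZF$]
	If $\lambda<\kappa$, then every $f:\cube{\kappa}\to\mathcal P(\lambda)$ has a homogeneous set. In particular, every real-valued function on $\cube{\kappa}$ has a homogeneous set.
\end{cor}

\begin{proof}
	For each $\xi<\lambda$, exactly one of $\{x:\xi\in f(x)\}$ and its complement belongs to the strong partition measure. By Corollary~\ref{cor:measure}, so does the intersection of these $\lambda$ sets. Thus $f$ is constant on the subsets of the correct type of some club $C$. Every member of $\cube{C^\sharp}$ is of the correct type, so $C^\sharp$ is homogeneous.
\end{proof}

Finally, the partition property itself supplies the choices of clubs whose absence was the obstacle in Question~\ref{qst:main}.

\begin{cor}[$\ZF$]
	Let $\lambda<\kappa$. For each $\xi<\lambda$, let $\mathcal C_\xi$ be a nonempty family of clubs in $\kappa$ which contains every club subset of each of its members. Then $\bigcap_{\xi<\lambda}\mathcal C_\xi\neq\emptyset$.
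\end{cor}

\begin{proof}
	If $C\in\mathcal C_\xi$ and $x\in\cube{C}$, then $\Lim(x)\subseteq C$. Hence $\{x:\Lim(x)\in\mathcal C_\xi\}$ belongs to the strong partition measure. By Corollary~\ref{cor:measure}, some $x$ lies in all of these sets, and $\Lim(x)$ is as required.
\end{proof}

\end{document}
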